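\documentclass[11pt,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\def\p{\partial}
\def\s{\sigma}
\def\cD{{\cal D}}
\def\cV{{\cal V}}
\def\cB{{\cal B}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\def\cZ{{\cal Z}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}

\title{NSR Open Super-String in the Proper-Time Gauge: Global Gauge Fixing and Propagators in General Gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neveu-Schwarz-Ramond (NSR) open super-string on a strip with arbitrary lapse, shift and gravitino. The existing derivation of its free field theory in the proper-time gauge tests the gauge condition only to first order. With the end conditions used there, we find that the gauge cannot be reached from an open dense set of Lorentzian metrics. With positive- and negative-frequency end conditions, we prove that it is reached in exactly one way from every smooth configuration whose lapse-shift function has non-positive imaginary part. This holds in both sectors and to all orders in the gravitino, and the sign condition is sharp. The bosonic part of the result proves a conjecture of Henriques and Tener. We then evaluate the strip amplitude for all these configurations and obtain the off-shell propagators in general gauges. They differ from the proper-time propagators by a BRST-exact term and a cutoff term. For a positive kinetic operator, the cutoff term disappears precisely when the imaginary part of the proper time tends to $-\infty$. Some real Lorentzian gauges converge without any $i\epsilon$ prescription.
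\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The propagator of a relativistic particle is a sum over world-line geometries. It reduces to an ordinary integral because every einbein can be made constant by a reparametrization, which leaves only the proper time. For a string, the corresponding sum is the Polyakov path integral \cite{Polyakov} on a strip or a cylinder \cite{CMNP}. Lee \cite{Lee} evaluated it for the NSR open super-string in real time, by setting the Lagrangian multipliers of the constraints to constants. He found the propagator $1/L_0$ in the Neveu-Schwarz (NS) sector, a Dirac-type propagator in the Ramond (R) sector, and the free field action. That derivation checks the gauge condition only for infinitesimal deviations from constant multipliers, and the compensating transformations have poles at a dense set of proper times.

Two other approaches to the strip are available, and each has a restricted range. In gauge-invariant string field theory, the Siegel-gauge propagators of both sectors are known with their ghost zero modes \cite{KO,Sen}. They have been generalized to linear $b$-gauges for the bosonic string \cite{KSZ} and the NS sector \cite{Torii}. The regular gauges of Ref.~\cite{KSZ} correspond to multipliers that are analytic, independent of time, and nowhere real.

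In the geometric approach, the strip is an element of the semigroup of annuli \cite{Segal,Neretin90}. Its super-symmetric version was developed through the sewing of super-spheres \cite{Barron}, and recently for both sectors by Neretin \cite{Neretin26}. Here one starts from a surface, and it remains to show that given multipliers produce one. For Euclidean metrics this follows from the Beltrami equation, and for Lorentzian metrics from conformal welding (see Ref.~\cite{FH}). When the world sheet is Lorentzian on an arbitrary closed subset, the Beltrami equation degenerates. Henriques and Tener \cite{HT1,HT2} extended the semigroup and its unitary representations to this situation, but left the existence of the surface as a conjecture, already without fermions. We know of no earlier proof of it.

In this study we fix the proper-time gauge globally. We allow every smooth lapse-shift function $N$ with $\im N\le0$ and every smooth gravitino, with no assumption of smallness or analyticity. This class contains the Lorentzian metrics, the Euclidean metrics, and metrics that change from one type to the other, as in the $i\epsilon$ prescription of Ref.~\cite{Wittenie}. We show that each configuration has a unique proper time $s$ and, in the R sector, a unique super-partner $\varrho$. The conjecture of Ref.~\cite{HT1} follows. The strip amplitude is then given in closed form by Eq.~(\ref{amp}), and the propagators in general gauges by Eqs.~(\ref{GNS}), (\ref{GR}) and (\ref{final}). Those of Ref.~\cite{Lee} are the case of constant multipliers.

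\section{Constraints and Gauge Symmetry of the NSR Open Super-String}

We work in ten dimensions at fixed momentum. Kets and bras are Fock states, that is, finite combinations of matter and ghost oscillator states. The total constraints, with ghosts and intercept included, satisfy
\begin{equation}
[L_m,L_n]=(m-n)L_{m+n},\quad [L_m,F_r]=\Big(\frac m2-r\Big)F_{m+r},\quad \{F_r,F_q\}=2L_{r+q},
\end{equation}
where $r,q$ are half-odd integers in the NS sector and integers in the R sector. We take $0\le\tau\le1$ and double the string to a circle. The lapse $N_1$ and the shift $N_2$ combine into one function, $N(\pm\s)=N_1(\s)\pm N_2(\s)$, and the gravitino into one function $\lambda$. The Hamiltonian is
\begin{equation}
\hat H=\sum_nN_nL_n+\sum_r\lambda_rF_r,\qquad N=\sum_nN_n(\tau)e^{in\s},\quad \lambda=\sum_r\lambda_r(\tau)e^{ir\s}.
\end{equation}
From now on $N_n$ denotes a Fourier coefficient. The functions $N$ and $\lambda$ are smooth, with even and odd values in a finitely generated complex Grassmann algebra. The \emph{body} of a quantity is its value when the generators are set to zero. We call the multipliers \emph{admissible} if the body of $N$ satisfies
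\begin{equation}\label{adm}
\im N\le0 .
\end{equation}
A dot and a prime denote $\p_\tau$ and $\p_\s$, and $\langle\cdots\rangle$ is the average over $\s$.

It is convenient to use superfields. We put $x=i\s$, $\p=\p_x$, and $D=\p_\theta+\theta\p$ with an odd coordinate $\theta$. To an even superfield $E=\epsilon+2\theta\omega$ we assign an operator and a vector field,
\begin{equation}
\hat E=\sum_n\epsilon_nL_n+\sum_r\omega_rF_r,\qquad \cV_E=E\,\p+\tfrac12(DE)D .
\end{equation}
With $[E,K]=E\,\p K-K\,\p E+\frac12DE\,DK$, they obey
\begin{equation}\label{rep}
[\cV_E,\cV_K]=\cV_{[E,K]},\qquad [\hat E,\hat K]=-\widehat{[E,K]} .
\end{equation}
The multipliers form the superfield $H=N+2\theta\lambda$, and we define
\begin{equation}
\cD_h=\p_\tau-i\cV_H-ih\,\p H .
\end{equation}
Since $\cV_H$ is a derivation and $D\cV_H=(\cV_H+\frac12\p H)D$, we have
\begin{equation}\label{leib}
\cD_{h+k}(S_1S_2)=(\cD_hS_1)S_2+S_1\cD_kS_2,\qquad D\,\cD_0=\cD_{1/2}D .
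\end{equation}
The reparametrizations and local super-symmetry act as
\begin{equation}\label{gauge}
\delta H=\cD_{-1}E=\dot E-i[H,E].
\end{equation}
In modes, this is the transformation law of Ref.~\cite{Lee} with the sign of $\omega$ reversed.

A pair $\Xi=(W,\Theta)$ of an even and an odd superfield is a \emph{super-conformal coordinate} if $DW=\Theta D\Theta$ and $D\Theta$ is invertible. Every variation that preserves this relation has the form
\begin{equation}\label{var}
\delta\Xi=\cV_E\,\Xi,\qquad E=\frac{\delta W+\Theta\,\delta\Theta}{(D\Theta)^2},
\end{equation}
with a unique $E$. Indeed, the relation gives $D(\delta W+\Theta\delta\Theta)=2\,\delta\Theta\,D\Theta$, so the numerator determines the variation. The variation $\cV_E\Xi$ preserves the relation, and its numerator is $E(D\Theta)^2$.

\section{End Conditions for the Gauge Parameters}\label{sec:end}

The gauge orbits depend on what is required of $E$ at $\tau=0$ and $\tau=1$. The solutions of Ref.~\cite{Lee} satisfy $\epsilon(-\s)=-\epsilon(\s)$ at both ends. They contain the factors $(1-e^{-2ins})^{-1}$, which diverge when $s/\pi$ is rational. We show that this reflects an obstruction at the nonlinear level. \emph{With these end conditions, the Lorentzian multipliers $N>0$ that cannot be transformed to a constant contain a set that is open and dense in $C^\infty$.} The argument uses the return map of light rays, familiar from the Dirichlet problem for the wave equation \cite{John}.

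Let $g:\mathbb R\to\mathbb R$ be the flow of $d\s/d\tau=-N$ from $\tau=0$ to $\tau=1$, and let $R(\s)=-\s$. A finite gauge transformation sends $g$ to $\phi_1g\phi_0^{-1}$, where the diffeomorphisms $\phi_0,\phi_1$ commute with $R$. It therefore conjugates
\begin{equation}
M=Rg^{-1}Rg .
\end{equation}
For constant $N$, the map $M$ is a translation. Consider the set of $N$ for which $\Delta(\s)=M^q(\s)-\s-2\pi p$ takes both signs, for some integers $p$ and $q\ge1$. It is open and gauge invariant, and it contains no constant.

To see that it is dense, note that every small change of $g$ is produced by a small change of $N$. Replacing $g$ by $g+c$ gives $M_c(\s)=-g^{-1}(-g(\s)-2c)$, which increases strictly with $c$. In such a family the rotation number is continuous, and it is strictly increasing wherever it is irrational \cite{KH}. We may therefore assume that it is rational, so that some $\Delta$ has a zero. If $\Delta\equiv0$, we replace $g$ by $g\phi$, where $\phi(\s)\ge\s$ differs from the identity only on a very short arc. Then $M$ becomes $(R\phi^{-1}R)M\phi$, and $\Delta$ becomes positive somewhere while keeping a zero. Once $\Delta$ has both a zero and a non-zero value, a small $c$ of suitable sign makes it take both signs. This proves the assertion.

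We accordingly adopt the end conditions suited to the oscillator representation:
\begin{equation}\label{feyn}
E|_{\tau=0}\ \text{contains only positive modes},\qquad E|_{\tau=1}\ \text{contains only negative modes}.
\end{equation}
They close under the bracket in both sectors. The corresponding operators annihilate primary kets at $\tau=0$ and primary bras at $\tau=1$, on or off the mass shell.

\section{Global Proper-Time Gauge Condition for the NSR Open Super-String}\label{sec:global}

The proper-time gauge is $H=s+2\theta\varrho$ with constant $s$ and $\varrho$. In this gauge $\cD_0$ annihilates the coordinate
\begin{equation}
\Xi_{s,\varrho}(\tau)=(x+i\tau s+i\tau\theta\varrho,\ \theta+i\tau\varrho).
\end{equation}
We establish the following statement. \emph{For every admissible $H$ there are unique constants $s,\varrho$ and a unique smooth super-conformal coordinate $\Xi=(W,\Theta)$, with $W-x$ and $\Theta$ of period $4\pi$ in $\s$, such that}
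\begin{equation}\label{main}
\cD_0\Xi=0,\qquad \Xi(0)=(x,\theta)+\text{positive modes},\qquad \Xi(1)=\Xi_{s,\varrho}(1)+\text{negative modes}.
\end{equation}
\emph{They depend smoothly on parameters in $H$, and $\varrho=0$ in the NS sector.} The map $\Xi_{s,\varrho}(\tau)^{-1}\circ\Xi(\tau)$ is the finite, in general complex, transformation to the proper-time gauge. It obeys the finite form of Eq.~(\ref{feyn}).

\subsection{The Linear Problem}

We let $\s$ have period $4\pi$, so that the mode numbers run over $\frac12\mathbb Z$ and both sectors are included. Let $\cB$ be the space of smooth functions, or superfields, with
\begin{equation}\label{B}
u_m(0)=0\quad(m\le0),\qquad u_m(1)=0\quad(m>0).
\end{equation}
It is a closed algebra, stable under $D$ and under multiplication by $\theta$. We prove that, for admissible $H$ and any $h$,
\begin{equation}\label{inv}
\cD_h:\cB\to C^\infty\ \text{has a continuous inverse, which depends smoothly on parameters in }H.
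\end{equation}
We begin with the scalar operator $\cL=\p_\tau-N\p_\s$, where $N$ is complex valued.

\emph{Uniqueness.} Define $\cE[u]=\sum_mm|u_m|^2=\langle-i\bar uu'\rangle$. If $\dot u=N(u'+ia)$ with a real constant $a$, then
\begin{equation}\label{energy}
\frac d{d\tau}\big(\cE[u]+2a\,\re u_0\big)=2\,\re\big\langle-i\,\overline{\dot u}\,(u'+ia)\big\rangle=2\big\langle|\im N|\,|u'+ia|^2\big\rangle\ge0 .
\end{equation}
Suppose that $\cL u=0$ and that Eq.~(\ref{B}) holds. Then $\cE\ge0$ at $\tau=0$ and $\cE\le0$ at $\tau=1$, so $\cE\equiv0$ by Eq.~(\ref{energy}) with $a=0$. It follows that $u(0)=0$ and $(\im N)u'=0$. Hence $u$ is constant along the real flow of $\p_\tau-(\re N)\p_\s$, and $u=0$. This argument needs only $u\in C([0,1];{\sf H}^2)\cap C^1([0,1];{\sf H}^1)$, where ${\sf H}^k$ is the Sobolev space of the circle.

\emph{An estimate.} We treat positive and negative frequencies separately, as in the local solvability theory of Nirenberg and Treves \cite{NT}. Our sign assumption implies their condition (P), for which semi-global existence theorems are also known \cite{Hormander}. Here we need unique solvability of the boundary problem (\ref{B}). Put
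\[
\|u\|_k^2=|u_0|^2+\sum_{m\ne0}|m|^{2k}|u_m|^2,\qquad [u]_k=\sup_\tau\|u\|_k ,
\]
and let $\Pi_\Omega$ project on $|m|\le\Omega\le\infty$. Suppose that
\begin{equation}\label{gal}
u=\Pi_\Omega u\in\cB,\qquad \dot u-\Pi_\Omega(Nu')=f .
\end{equation}
For $k\ge1$ and $v_m=|m|^ku_m$ we have
\begin{equation}\label{split}
\frac12\frac d{d\tau}\sum_{m>0}|v_m|^2=\re\sum_{m,n>0}iN_{m-n}m^kn^{1-k}\bar v_mv_n
+\re\sum_{m>0}m^k\bar v_m\Big(f_m+\sum_{n<0}inN_{m-n}u_n\Big).
\end{equation}
In the last sum both $m$ and $|n|$ are at most $m-n$. Since $N_j$ decreases rapidly, Young's inequality bounds the second term by $C(\sum_{m>0}|v_m|^2+\|f\|_k^2+\|u\|_0^2)$. In the first term we use
\[
|m^kn^{1-k}-\sqrt{mn}|\le n\,|(m/n)^k-1|+|\sqrt{mn}-n|\le C_k(1+|m-n|)^k .
\]
Replacing $m^kn^{1-k}$ by $\sqrt{mn}$ thus changes it by at most $C\sum_{m>0}|v_m|^2$. After the replacement it equals
\[
\Big\langle(-\im N)\Big|\sum_{n>0}\sqrt n\,v_ne^{in\s}\Big|^2\Big\rangle\ge0 .
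\]
The left side of Eq.~(\ref{split}) is therefore bounded from below, and Gronwall's inequality applies backward from $\tau=1$, where the positive modes vanish. For the negative modes the main term has the opposite sign, and Gronwall's inequality applies forward from $\tau=0$. We obtain
\begin{equation}\label{est}
[u]_k\le C_k\big([f]_k+[u]_0\big),
\end{equation}
uniformly in $\Omega$ and for $N$ in a compact subset of the admissible functions in $C^\infty$.

\emph{Existence.} For all sufficiently large $\Omega\le\infty$ we also have $[u]_0\le C[f]_3$, with the same uniformity. Otherwise there would be solutions of Eq.~(\ref{gal}) with $\Omega\to\infty$, convergent $N$, $[u]_0=1$ and $[f]_3\to0$. By Eq.~(\ref{est}), $[u]_3$ and $[\dot u]_2$ would be bounded. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence would converge in $C([0,1];{\sf H}^2)$. Its limit would be a non-zero solution of $\cL u=0$ obeying Eq.~(\ref{B}), which is impossible. Hence
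\begin{equation}\label{est2}
[u]_k\le C_k[f]_k\qquad(k\ge3).
\end{equation}
For large finite $\Omega$, Eq.~(\ref{gal}) with source $\Pi_\Omega f$ is a finite system of linear ordinary differential equations with one end condition per unknown. Its homogeneous problem has only the zero solution, so it is solvable. By Eq.~(\ref{est2}), a subsequence converges in every $[\,\cdot\,]_k$ to a solution of $\cL u=f$. The equation then controls all $\tau$-derivatives. Smoothness in parameters follows from the uniform bounds and from $\cL_1^{-1}-\cL_2^{-1}=\cL_1^{-1}(\cL_2-\cL_1)\cL_2^{-1}$.

\emph{Superfields.} If $H$ is replaced by its body, $\cD_h$ acts on the two components of a superfield as $\cL-hN'$ and $\cL-(h+\frac12)N'$. With $\ell=\cL^{-1}N'\in\cB$ we have $\cL-hN'=e^{h\ell}\cL e^{-h\ell}$, and $e^{\pm h\ell}$ preserves $\cB$. Both operators are therefore invertible. The rest of $\cD_h$ is a differential operator whose coefficients have zero body, so its Neumann series terminates. This proves Eq.~(\ref{inv}).

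\subsection{Neveu-Schwarz and Ramond Sectors}

Equation (\ref{main}) requires $W-x$ and $\Theta-\theta$ to lie in $\cB$. The only candidate is thus
\begin{equation}\label{sol}
W=x-\cD_0^{-1}(\cD_0x),\qquad \Theta=\theta-\cD_0^{-1}(\cD_0\theta).
\end{equation}
The superfield $DW-\Theta D\Theta$ lies in $\cB$, and $\cD_{1/2}$ annihilates it by Eq.~(\ref{leib}). It vanishes by Eq.~(\ref{inv}). Let $\ell=\cD_0^{-1}(i\p H)$. The same reasoning applies to $D\Theta-e^{\ell/2}$ and gives
\begin{equation}\label{nonzero}
D\Theta=e^{\ell/2}.
\end{equation}
Hence $\Xi$ is a super-conformal coordinate on the whole strip.

At $\tau=1$ there are no positive modes, so the zero mode of a product is the product of the zero modes. Write the zero modes of $W-x$ and $\Theta$ as $is+\theta\xi$ and $i\varrho+\theta a$. The relation $DW=\Theta D\Theta$ gives $\xi=i\varrho a$ and $a^2=1$. Along the admissible family $\alpha H$, $0\le\alpha\le1$, the number $a$ is continuous and starts at $1$. Thus $a=1$, and Eq.~(\ref{main}) holds.

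The substitution $(\s,\theta)\to(\s+2\pi,\mp\theta)$ preserves $\cD_0$ and $\cB$, with the upper sign in the NS sector and the lower sign in the R sector. By uniqueness it fixes $W-x$ and sends $\Theta$ to $\mp\Theta$. In the NS sector the $\theta$-independent part of $\Theta$ is therefore antiperiodic, and $\varrho=0$. In the R sector every value of $\varrho$ occurs, as the constant multipliers show. This completes the proof of the statement.

The condition (\ref{adm}) is sharp. Let $N=n$ be any constant with $\im n>0$, and take the smooth gravitino $\lambda_r=\nu e^{-\sqrt{|r|}}$ with one odd generator $\nu$. Solving Eq.~(\ref{main}) mode by mode gives $\Theta=\theta+\vartheta$ with $\vartheta_r(0)=\lambda_r(e^{-irn}-1)/(rn)$ for $r>0$. These coefficients grow exponentially, so no smooth solution exists.

\subsection{Proper Time and Geometry of the Strip}

In this subsection $H=N$ is complex valued, so that $W$ does not depend on $\theta$ and $\p W=e^\ell$. We write $W(0)=x+u^+$ and $W(1)=x+is+u^-$. Integrating Eq.~(\ref{energy}) with $u=W-x$ and $a=1$, we find a form of the area theorem for univalent functions,
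\begin{equation}\label{area}
-2\,\im s=\sum_{n>0}n\big(|u^+_n|^2+|u^-_{-n}|^2\big)+2\int_0^1d\tau\,\big\langle|\im N|\,|W'|^2\big\rangle .
\end{equation}
Thus $\im s\le0$. Even for a Lorentzian metric, $s$ is real only if the light-ray map $g$ is a translation.

Henriques and Tener \cite{HT1} conjectured that every smooth path of vector fields $-N(\tau,\s)\p_\s$ with $\im N\le0$ is \emph{geometrically exponentiable}. This means that there is a smooth map $Z:[0,1]\times S^1\to\mathbb C$ with $\dot Z=NZ'$, such that the curves $Z(\tau,\cdot)$ are nested, positively oriented embeddings and $Z$ maps onto the closed region between the first and the last. The curves are allowed to touch. \emph{The map $Z=e^W$ has all these properties.} We already know that $\dot Z=NZ'$ and $Z'=iZe^\ell\ne0$. The main point is that the curves have no double points.

The end values of $Z$ extend holomorphically in $z=e^{i\s}$, as $z\,e^{u^+(z)}$ to $|z|<1$ and as $z\,e^{is+u^-(z)}$ to $|z|>1$. Attaching these two discs to the cylinder, we obtain a continuous, piecewise smooth map $\cZ$ from a sphere to the Riemann sphere. Its Jacobian $J$ is positive in the open discs, because $z\,\p_z\log\cZ=e^{\ell(z)}$ there. On the cylinder, $J=|\im N|\,|Z'|^2\ge0$. The point $\infty$ has a single, simple preimage. Hence $\cZ$ has degree one and is onto.

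We claim that every fiber $\cZ^{-1}(\zeta)$ is connected. Suppose that it splits into non-empty compact sets $C_1,C_2$, and choose neighborhoods $O_1,O_2$ with disjoint closures. The local degrees are the integers $\int_{O_j}\cZ^*\rho$. Here $\rho\ge0$ is a two-form of total mass one, positive at $\zeta$ and supported sufficiently near it. These two integers add up to one.

Each $C_j$ meets the closure of the set $\{J>0\}$. This is clear if $C_j$ meets one of the closed discs. If it does not, take a point of $C_j$ with the largest $\tau$. Were $J$ zero near that point, $N$ would be real there, and $Z$ would be constant along the light ray through it. This would extend $C_j$ to larger $\tau$, a contradiction. It follows that $\cZ^*\rho\ge0$ is positive on an open subset of each $O_j$. Both local degrees are then at least one, which is impossible. The claim is proved.

A point in an open disc is isolated in its fiber, so it is the entire fiber. Any fiber $C$ with more than one point therefore lies in the cylinder. Since $Z'\ne0$, the implicit function theorem places $C$, inside a small box around any of its points, in a graph $\s=\s(\tau)$. Since $C$ is compact and connected, each component of its intersection with the closed box reaches the boundary of the box, and so contains an end of that graph. Thus $C$ is locally an interval. It is a compact connected one-manifold on which $\tau$ is locally injective, hence an arc on which $\tau$ is strictly monotone.

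No fiber meets a time slice twice, so each $Z(\tau,\cdot)$ is an embedding. It winds once around the origin. Its winding number around any point is non-decreasing in $\tau$ because $J\ge0$, so the curves are nested. By the argument principle, the open discs cover the inside of the first curve and the outside of the last. These values have no other preimages, and $\cZ$ is onto. The cylinder therefore covers exactly the closed region in between, which proves the conjecture.

\section{The Strip Amplitude for Arbitrary Multipliers}\label{sec:amp}

At fixed $H$, the path integral over matter and ghosts represents $A[H]={\rm T}\exp(-i\int_0^1\hat H\,d\tau)$. As in the operator formalism \cite{AG}, we define it by its Ward identities. An \emph{amplitude} assigns to each admissible $H$ a set of matrix elements between Fock states, with the following properties.
\begin{enumerate}
\item[(i)] $A[0]=1$.
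\item[(ii)] Between fixed states, the matrix elements of $L_nA$, $F_rA$, $AL_n$ and $AF_r$ grow at most polynomially with the mode number. Thus $\hat EA$ and $A\hat E$ are defined for smooth $E$.
\item[(iii)] For every smooth admissible family $H_\alpha$ and every smooth $E$ with $\p_\alpha H=\cD_{-1}E$,
\begin{equation}\label{cov}
\p_\alpha A=-i\big(\hat E(1)A-A\hat E(0)\big).
\end{equation}
\end{enumerate}
Property (iii) says that the action changes only by end terms under Eq.~(\ref{gauge}). For $H_\alpha(\tau)=\alpha H(\alpha\tau)$ and $E=\tau H(\alpha\tau)$, it is the Schr\"odinger equation $i\p_\alpha A=\hat H(\alpha)A$. We now show that there is exactly one amplitude, and compute it.

As formal series, the end values in Eq.~(\ref{main}) can be written as
\begin{equation}\label{Y}
\Xi(0)=e^{\cV_{Y_+}}(x,\theta),\qquad \Xi(1)=e^{\cV_{Y_-}}e^{i\cV_{Y_0}}(x,\theta),\qquad Y_0=s+2\theta\varrho,
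\end{equation}
where $Y_+$ has only positive modes and $Y_-$ only negative modes. They are determined recursively. If the two sides agree for $|m|<n$, their difference at $|m|=n$ is a variation of the type (\ref{var}), and it fixes that mode of $Y_\pm$. Each mode of $Y_\pm$ is thus a polynomial in $\varrho$ and finitely many non-zero modes of the end values. By Eq.~(\ref{rep}), the two operators in Eq.~(\ref{Y}) are represented by
\[
U_0=e^{-\hat Y_+},\qquad U_1=e^{-\hat Y_-}e^{-i\hat Y_0}.
\]
We claim that the amplitude is $U_1U_0^{-1}$, that is,
\begin{equation}\label{amp}
A[H]=e^{-\hat Y_-}\,e^{-isL_0-i\varrho F_0}\,e^{\hat Y_+}.
\end{equation}
Every matrix element is a finite sum, because $\hat Y_+$ lowers the level of a ket and $\hat Y_-$ that of a bra. Triangular factorizations of this kind are known for a given annulus or sewing map \cite{Neretin90,Barron}. The result of Sec.~\ref{sec:global} makes one available for every admissible Hamiltonian.

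For a family $H_\alpha$, Eq.~(\ref{var}) gives $\p_\alpha\Xi=i\cV_E\Xi$ with $E\in\cB$. Comparing mixed derivatives with $\p_\tau\Xi=i\cV_H\Xi$, we find $\p_\alpha H=\cD_{-1}E$. Differentiating Eq.~(\ref{Y}), we find
\begin{equation}\label{mc}
\p_\alpha U_j=-i\hat E(j)\,U_j\qquad(j=0,1).
\end{equation}
If $A$ is any amplitude, Eqs.~(\ref{cov}) and (\ref{mc}) show that $U_1^{-1}AU_0$ is constant along the family $\alpha H$. It equals $1$ at $\alpha=0$. This proves uniqueness.

Conversely, Eq.~(\ref{amp}) satisfies (i), and it satisfies Eq.~(\ref{cov}) for this particular $E$. It remains to prove (ii) and
\begin{equation}\label{ward}
\hat E(1)A=A\hat E(0)\qquad\text{whenever }\cD_{-1}E=0 .
\end{equation}
By Eq.~(\ref{inv}), applied after subtracting a linear interpolation, such an $E$ is determined continuously by its \emph{data}. These are the modes $m\le0$ of $E(0)$ and the modes $m>0$ of $E(1)$.

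Let $K(x,\theta)$ be an even superfield with finitely many modes. Then
\[
E_K=(D\Theta)^{-2}K(W,\Theta)
\]
solves $\cD_{-1}E_K=0$ by Eq.~(\ref{leib}). By Eq.~(\ref{var}), conjugating $\cV_K$ with the two operators in Eq.~(\ref{Y}) gives $\cV_{E_K(0)}$ and $\cV_{E_K(1)}$. Hence $\hat E_K(j)=U_j\hat KU_j^{-1}$. Both sides of Eq.~(\ref{ward}) then equal $U_1\hat KU_0^{-1}$, and only finite sums occur. If $K$ has mode number $n$, then $E_K(0)$ has modes $\ge n$ and $E_K(1)$ has modes $\le n$, and in both cases the mode $n$ depends invertibly on $K$. The map from $K$ to the data is therefore triangular and invertible. Thus Eq.~(\ref{ward}) holds for all data with finitely many modes.

Now take as data a single mode $S$, equal to $e^{nx}$ or to $2\theta\eta e^{nx}$ with an auxiliary odd generator $\eta$. For $n>0$, Eq.~(\ref{ward}) reads
\[
\hat SA=A\hat E(0)-\big(\hat E(1)-\hat S\big)A .
\]
Here $E(0)$ has only positive modes and $E(1)-S$ has none. Between fixed states, the right side involves a finite set of matrix elements that does not depend on $n$. Their coefficients grow at most polynomially in $n$, because $E$ depends continuously on its data in $C^\infty$. The same argument bounds $A\hat S$ for $n\to-\infty$. In the remaining cases the matrix elements vanish for large $|n|$. This proves (ii). Both sides of Eq.~(\ref{ward}) are now continuous in the data, so the identity extends to all smooth data. This completes the proof of Eq.~(\ref{amp}).

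\section{The Off-Shell Propagator in a General Gauge}

By a \emph{gauge} we mean a smooth family $N^{(t)}$, $t\ge0$, of complex-valued admissible multipliers with $N^{(0)}=0$. In the R sector it is supplemented by a gravitino proportional to an odd parameter $\nu$. The propagator is the integral of the amplitude, with antighost insertions, over this family. The proper-time gauge is $N^{(t)}=t$ and $\lambda=\nu$.

We generate the insertions by the extended BRST method \cite{Wittenpt,KO}. The BRST charge $Q$ obeys $\{Q,b_n\}=L_n$ and $[Q,\beta_r]=F_r$. The operators $b(E)=\sum\epsilon_nb_n-\sum\omega_r\beta_r$ anticommute with one another and satisfy
\[
\{Q,b(E)\}=\hat E,\qquad [\hat E,b(K)]=-b([E,K]).
\]
Let $d=dt\,\p_t+y\,\p_\nu$, where $dt$ is odd and $y=d\nu$ is even. For superfields depending on $(t,\nu)$ we define
\begin{equation}
\tilde E=\{Q+d,b(E)\}=\hat E+\sum_nd\epsilon_n\,b_n-\sum_rd\omega_r\,\beta_r .
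\end{equation}
Replacing $\hat H$ by $\tilde H$ produces the antighost insertions. Since
\[
[\tilde E,\tilde K]=\{Q+d,[\hat E,b(K)]\}=-\widetilde{[E,K]},
\]
these operators obey Eq.~(\ref{rep}) again. The argument of Sec.~\ref{sec:amp} used only this algebra, the level grading, and Sec.~\ref{sec:global}, whose results hold with parameters. The amplitude with insertions is therefore
\begin{equation}\label{tamp}
\tilde A=e^{-\tilde Y_-}e^{-i\tilde Y_0}e^{\tilde Y_+}\equiv A_0+dt\,A_1 .
\end{equation}
Each factor commutes with $Q+d$, which gives
\begin{equation}\label{descent}
[Q,A_0]=-y\,\p_\nu A_0,\qquad \{Q,A_1\}=\p_tA_0-y\,\p_\nu A_1 .
\end{equation}

We call a ket \emph{primary} if it is annihilated by the positive modes of $L$, $F$, $b$ and $\beta$, and a bra primary if it is annihilated by the negative modes. Any matter super-primary times a ghost ground state is an example, at any momentum. We write $\doteq$ for equality between primary states. Equation (\ref{tamp}) gives $\tilde A\doteq e^{-i\tilde Y_0}$.

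\subsection{Neveu-Schwarz Sector}

There is no odd parameter, and $e^{-i\tilde Y_0}=(1-i\,ds\,b_0)e^{-isL_0}$. With a cutoff at $t$, we define the propagator $G_{NS}(t)=-\int_0^tA_1\,dt$ and the end term $\cA(t)=A_0(t)$. Equation (\ref{descent}) becomes
\begin{equation}\label{homNS}
\{Q,G_{NS}(t)\}=\cA(0)-\cA(t),\qquad [Q,\cA(t)]=0,\qquad \cA(0)=1 .
\end{equation}
Between primary states the integrand is a total derivative. In every gauge we obtain
\begin{equation}\label{GNS}
G_{NS}(t)\doteq\frac{b_0}{L_0}\big(1-e^{-is(t)L_0}\big).
\end{equation}

\subsection{Ramond Sector}

We take $H=N^{(t)}+2\theta\nu\chi^{(t)}$, with smooth complex functions $\chi^{(t)}(\tau,\s)$ and $\chi^{(0)}=1$. By parity, $s=s(t)$ and $\varrho=k(t)\nu$. We require $k(t)\ne0$, so that $\nu$ actually varies the odd modulus.

Every family $N^{(t)}$ has such a completion. Let $W_B$ and $\ell$ be its bosonic solutions, and choose $\chi=e^{-\ell/2}$. Then Eq.~(\ref{main}) is solved by
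\begin{equation}\label{canon}
\Theta=\theta e^{\ell/2}+i\tau\nu,\qquad W=W_B+i\tau\theta\nu e^{\ell/2}.
\end{equation}
For this \emph{canonical completion}, $k=1$ and $Y_\pm$ do not depend on $\nu$.

Using $[F_0,\beta_0]=-2b_0$ and $\{F_0,b_0\}=0$, we find
\begin{equation}\label{Y0}
e^{-i\tilde Y_0}=e^{-isL_0}(1-i\,ds\,b_0)\,e^{i\,d\varrho\,\beta_0}\,\big(1-i\varrho F_0-d\varrho\,\varrho\,b_0\big).
\end{equation}
We represent the zero-mode states of picture $-3/2$ by polynomials in $\beta_0$, and those of picture $-1/2$ by derivatives of $\delta(\beta_0)$, with $\gamma_0=\p/\p\beta_0$. We treat $\delta(\beta_0)$ as even. The integral over the odd direction is the standard algebraic operation \cite{Wittenpt}
\begin{equation}
I[M]=i\int\frac{dy}{2\pi}\,\p_\nu M,\qquad \int\frac{dy}{2\pi}\,y^me^{iky\beta_0}=\frac{(-i)^m}{k^{m+1}}\,\delta^{(m)}(\beta_0).
\end{equation}
Between fixed levels, Eq.~(\ref{tamp}) contains only finitely many powers of $y$ besides $e^{iky\beta_0}$, so $I$ is defined on it. The rule is the Fourier transform for $k>0$ and is rational in $k$. It is therefore compatible with $\p_t$ and with multiplication by oscillators. Moreover, $I$ is odd and $I[y\,\p_\nu M]=0$.

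We define $G_R(t)=\int_0^tI[A_1]\,dt$ and $\cA(t)=I[A_0(t)]$. Applying $I$ to Eq.~(\ref{descent}), and to Eq.~(\ref{Y0}) at $t=0$, we find
\begin{equation}\label{homR}
[Q,G_R(t)]=\cA(0)-\cA(t),\qquad \{Q,\cA(t)\}=0,\qquad \cA(0)=X\equiv\delta(\beta_0)F_0-\delta'(\beta_0)b_0 .
\end{equation}
Up to its sign convention, $X$ is the operator of Ref.~\cite{KO}. Since $d\varrho=ky+dt\,\nu\,\p_tk$, the coefficient of $dt\,\nu$ in Eq.~(\ref{Y0}) is
\[
e^{-isL_0}e^{iky\beta_0}\big(k\,\p_ts\;b_0F_0+i\,\p_tk\;\beta_0\big).
\]
The $y$ integral cancels the factor $k$, and the second term drops out because $\beta_0\delta(\beta_0)=0$. In every gauge we obtain
\begin{equation}\label{GR}
G_R(t)\doteq b_0\,\delta(\beta_0)\frac{F_0}{L_0}\big(1-e^{-is(t)L_0}\big).
\end{equation}

\subsection{Removal of the Cutoff}

Between primary states the gauge enters only through $s(t)$. The cutoff term vanishes for $L_0>0$ if $\im s\to-\infty$. For real $s\to+\infty$ it vanishes with the prescription $L_0\to L_0-i\epsilon$ used in Ref.~\cite{Lee}.

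We now consider arbitrary Fock states, and write $[\ ,\ \}$ for the graded commutator. Off shell, any $M$ with $[Q,M\}=0$ equals $[Q,(b_0/L_0)M\}$. Equations (\ref{homNS}) and (\ref{homR}) thus give, in both sectors,
\begin{equation}\label{cutoff}
G(t)=\frac{b_0}{L_0}\big(\cA(0)-\cA(t)\big)+[Q,\,\cdot\,\}.
\end{equation}
In the rest of this section we use the canonical completion, and we take the momentum such that the lowest eigenvalue $h_0$ of $L_0$ is positive.

\emph{All matrix elements of $\cA(t)$ tend to zero if and only if $\im s(t)\to-\infty$.} Indeed,
\[
\cA(t)=e^{-\hat Y_-}\cA(0)\,e^{-isL_0}e^{\hat Y_+}.
\]
Put $\mu=(1+2|\im s|)^{1/2}$. By Eq.~(\ref{area}), all modes of $u^\pm$ are bounded by $\mu$. Each matrix element is therefore bounded by a power of $\mu$ times $e^{-h_0|\im s|}$. Conversely, at the lowest level $\cA(t)=e^{-ish_0}\cA(0)$, and $\cA(0)$ does not vanish there.

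Next, let the gauge be obtained by cutting a half-infinite strip at $\tau=t$, so that $N^{(t)}(\tau,\s)=tN(t\tau,\s)$. Assume that $N$ and each of its $\s$-derivatives are bounded. \emph{If $|\im s(t)|\ge\kappa t$ for some $\kappa>0$ and all large $t$, then every matrix element of $G(t)$ converges absolutely as $t\to\infty$.}

We need bounds on $\p_ts$ and $\p_tu_n^\pm$. In the original time $0\le\tau\le t$, the function $\psi=\p_tW$ solves $\cL\psi=0$, and
\[
\psi(0)=\p_tu^+,\qquad \psi(t)+j=i\p_ts+\p_tu^-,\qquad j\equiv NW'|_{\tau=t}.
\]
In particular $\psi_n(t)=-j_n$ for $n>0$. Equation (\ref{energy}) then yields
\begin{equation}\label{dbound}
\sum_{n>0}n\big(|\psi_n(0)|^2+|\psi_{-n}(t)|^2\big)\le\sum_{n>0}n|j_n|^2 .
\end{equation}
The function $W'(t)$ has only modes $m\le0$, and they are bounded by $(1+|m|)^{1/2}\mu$. The modes of $N$ decrease rapidly, uniformly in $t$. Hence each $j_n$ is $O(\mu)$, and the right side of Eq.~(\ref{dbound}) is $O(\mu^2)$. It follows that $\p_tu_n^\pm=O(\mu)$ for each $n$.

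Furthermore, $\p_\tau(\psi W')=(N\psi W')'$, so $\langle\psi W'\rangle$ is conserved. It vanishes at $\tau=0$. Evaluating it at $\tau=t$ gives
\[
\p_ts=-\langle NW'^2\rangle\big|_{\tau=t}=O(\mu^2).
\]
By Eq.~(\ref{tamp}), each matrix element of the integrand is bounded by a power of $\mu$ times $e^{-h_0|\im s|}$. This proves the convergence. The limit obeys $[Q,G\}=\cA(0)$, so that on all Fock states
\begin{equation}\label{final}
G_{NS}=\frac{b_0}{L_0}+[Q,\,\cdot\,\},\qquad G_R=b_0\,\delta(\beta_0)\frac{F_0}{L_0}+[Q,\,\cdot\,\}.
\end{equation}
The linear growth of $|\im s|$ holds in the following three cases.

(a) Suppose that $\im N\le-\kappa$, with any dependence on time. Since $\langle|W'|^2\rangle\ge1$, Eq.~(\ref{area}) gives $|\im s|\ge\kappa t$.

(b) Suppose that $N=N(\s)$ has no zeros and is not everywhere real. Put $1/\bar n=\langle1/N\rangle$, so that $\im\bar n<0$. The function $W_*=i\bar n(\tau+\int_0^\s d\s/N)$ solves $\cL W_*=0$, and $\langle(W-W_*)/N\rangle$ is conserved. Comparing the two ends and using Eq.~(\ref{area}), we find
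\[
i(s-\bar nt)=\bar n\,\big\langle(u^+-u^-)/N\big\rangle=O(|\im s|^{1/2}).
\]
Thus $s=\bar nt+O(\sqrt t)$. Here $G_{NS}$ is the Schwinger integral from which linear $b$-gauge propagators are built. The regular gauges of Ref.~\cite{KSZ} require an analytic $N$ with $\im N<0$ everywhere. For convergence between Fock states, a smooth $N$ with $\im N<0$ on an arbitrarily short arc suffices.

(c) Take the real Lorentzian metric $N=1+a\cos(\s+\tau)$ with $0<a<1$. With $z=e^{i(\s+\tau)}$ and $T_\tau=\tanh(a\tau/2)$, direct substitution shows that
\begin{equation}
e^W=\frac{\zeta}{1+iT_t\zeta},\qquad \zeta=\frac{z+iT_\tau}{1-iT_\tau z}.
\end{equation}
At $\tau=t$ this equals $(z+iT_t)/(1-T_t^2)$, so that
\begin{equation}
s(t)=t-2i\log\cosh(at/2).
\end{equation}
The integral over these real Lorentzian world sheets converges absolutely, without an $i\epsilon$ prescription.

\section{Free Field Action in a General Gauge}

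With sources, the linearized equations of gauge-invariant open super-string field theory are $Q\Phi=J_{NS}$ and $Q\Psi=XJ_R$ \cite{KO}. Let the sources be Fock states annihilated by $Q$. In any gauge for which Eq.~(\ref{final}) holds, $\Phi=G_{NS}J_{NS}$ and $\Psi=G_RJ_R$ solve these equations level by level. The BRST-exact terms change the solutions only by gauge transformations, and they drop out between two conserved sources.

In the R sector we write $F_0={\sf F}-2b_0\gamma_0$, where ${\sf F}$ contains no ghost zero modes. Then $b_0F_0=b_0{\sf F}$ and ${\sf F}^2=F_0^2=L_0$. The exchange between conserved sources is therefore given by $b_0/L_0$ and $b_0\delta(\beta_0)/{\sf F}$ in all these gauges. Level by level these are rational functions of the momentum, which defines them outside the region $h_0>0$. After the zero-mode factors are removed, they are the Green functions of
\begin{equation}
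S=\tfrac12\langle\Phi|L_0|\Phi\rangle+\tfrac12\langle\Psi|{\sf F}|\Psi\rangle .
\end{equation}
Up to normalization this is the action of Ref.~\cite{Lee}, where $L_0$ and ${\sf F}$ are written as $L_0^{NS}+L_{gh}^{NS}$ and $F_0+F_{gh}$. The same action thus results from every one of these world-sheet gauges.

\section{Conclusions and Discussions}

We have fixed the proper-time gauge of the NSR open super-string beyond the linear approximation. With gauge parameters that are odd in $\s$ at the ends, it fails for generic Lorentzian metrics. With the end conditions (\ref{feyn}), it is reached uniquely from every smooth configuration with $\im N\le0$, and this range of values of $N$ cannot be enlarged. The only moduli are a proper time in the closed lower half-plane and, in the R sector, its super-partner. The bosonic part of the construction proves the exponentiability conjecture of Henriques and Tener.

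The Siegel-gauge propagators and the free action were known before. What is added here is the amplitude (\ref{amp}) for all admissible multipliers, the resulting propagators in time-dependent and degenerate gauges in both sectors, and the exact criterion for the vanishing of the end term.

Our results concern the free theory. The path integral at fixed multipliers was defined by its Ward identities between Fock states, and the gauge volume was removed by choosing a slice. We have not constructed a measure on the space of all multipliers. Nor have we shown that the new gauges give convergent Feynman diagrams, since sewing a propagator to a vertex requires a sum over all levels. Applying the boundary problem (\ref{main}) to the strips of the three- and four-string diagrams is a natural next step.

\end{document}
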